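# Schubert unions compute the higher weights of Grassmann codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Hansen, Johnsen and Ranestad that, among the linear sections of a Grassmannian of a given codimension, some Schubert union has the most $\mathbb F_q$-rational points. The proof works for every Grassmannian and every $q$, and it covers Schubert codes as well. We also prove the analogue for affine Grassmann codes and give a closed formula for all higher weights of determinantal codes. The main tool is a fibrewise form of the footprint bound.

## 1. The problem and the results

Let $F=\mathbb F_q$. All points below are $F$-rational. If a set of points $X$ spans $\mathbb P(E)$, evaluating linear forms on representatives of $X$ gives a linear code. Its *higher weights* (generalized Hamming weights) are
$$d_r=|X|-\max\{|X\cap\mathbb P(W)| : W\subseteq E,\ \operatorname{codim}W=r\}.$$
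The *Grassmann code* $C(\ell,m)$, for $1\le\ell<m$, comes from the Grassmannian $G=G(\ell,m)\subseteq\mathbb P(\Lambda^\ell V)$, where $V=F^m$. Its dimension is $k=\binom m\ell$.

Let $\mathcal I$ be the set of $\ell$-subsets $I=\{i_1<\dots<i_\ell\}$ of $\{1,\dots,m\}$, ordered componentwise. Put
$$e_I=e_{i_1}\wedge\dots\wedge e_{i_\ell},\qquad \delta(I)=\sum_{c=1}^{\ell}(i_c-c),$$
and let $p_I$ be the Plücker coordinates dual to the $e_I$. For $\mathcal F\subseteq\mathcal I$, let $E_{\mathcal F}=\operatorname{span}\{e_I:I\in\mathcal F\}$. An *ideal* of $\mathcal I$ is a downward closed subset.

The Schubert cell $C_I$ consists of the row spaces of the reduced echelon matrices whose rows have their last nonzero entries in columns $i_1,\dots,i_\ell$. The cells partition $G$, and $|C_I|=q^{\delta(I)}$. On $C_I$ we have $p_I\ne0$, and $p_{I'}=0$ unless $I'\le I$. Hence for an ideal $J$ the *Schubert union* $S_J=\bigcup_{I\in J}C_I$ satisfies
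$$S_J=G\cap\mathbb P(E_J),\qquad |S_J|=g(J):=\sum_{I\in J}q^{\delta(I)}.\tag{1}$$
It contains the points $[e_I]$ for $I\in J$, so it spans $\mathbb P(E_J)$.

**Conjecture** (Hansen–Johnsen–Ranestad [HJR, Conjecture 5.4]). The higher weights of $C(\ell,m)$ are always computed by Schubert unions. That is, the maximum defining $d_r$ is attained at $W=E_J$ for some ideal $J$.

### Previous results

Put $w=\max(\ell,m-\ell)+1$.

- Nogin [N] found $d_1,\dots,d_w$; see also Ghorpade–Lachaud [GL].
- Hansen, Johnsen and Ranestad [HJR] found $d_{k-w},\dots,d_k$. Using Borel's fixed point theorem, they also proved the version of their conjecture with Krull dimension in place of the number of points.
- For $\ell=2$, Ghorpade, Patil and Pillai [GPP] found further weights. Patil [P] and Ghorpade, Johnsen, Patil and Pillai [GJPP] then proved the conjecture for $\ell=2$.
- The minimum distance $d_1$ was found by Xiang [X] for Schubert varieties and by Piñero [Pi] for Schubert unions.

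To my knowledge the conjecture has remained open for $3\le\ell\le m-3$.

### New results

**Theorem A.** *Let $q,\ell,m$ be arbitrary, let $P\subseteq\mathcal I$ be an ideal, and let $W\subseteq E_P$ be a subspace. There is an ideal $J\subseteq P$ with $|J|=\dim W$ and $|G\cap\mathbb P(W)|\le g(J)$. Consequently the code of $S_P$ has*
$$d_r=g(P)-\max\{g(J): J\subseteq P\text{ an ideal},\ |J|=|P|-r\}\qquad(1\le r\le |P|).$$

The case $P=\mathcal I$ is the conjecture. When $P$ has a single maximal element, the theorem gives all higher weights of Schubert codes.

The *affine Grassmann code* of Beelen, Ghorpade and Høholdt [BGH] evaluates linear combinations of minors of all sizes on all $\ell\times(m-\ell)$ matrices. It has dimension $k$. Its minimum distance is in [BGH], and Datta and Ghorpade [DG] found some initial and terminal higher weights. Put $I_0=\{1,\dots,\ell\}$.

**Theorem B.** *For $1\le r\le k$, the affine Grassmann code has*
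$$d_r=q^{\ell(m-\ell)}-\max_J\ \sum_{I\in J}q^{\delta(I)}\prod_{i=1}^{|I\setminus I_0|}(1-q^{-i}),$$
*where $J$ runs over the ideals of $\mathcal I$ of size $k-r$.*

The *determinantal code* comes from the projective variety of $a\times b$ matrices of rank at most $t$, where $1\le t\le a\le b$. Beelen and Ghorpade [BG] found its first $b$ weights and some terminal ones. The case $t=1$ follows from Schaathun's work on product codes [S]. Upper bounds on the number of matrices of a given rank in a subspace appear in [St].

For a space $W$ of matrices, let $N_t(W)$ be the number of its elements of rank at most $t$. Write $s=nb+v$ with $0\le v<b$. Let $L_s$ be the space of matrices supported on the first $n$ rows and the first $v$ entries of the next row. Let $\rho_i={b\brack i}_q\prod_{j=0}^{i-1}(q^n-q^j)$, the number of $n\times b$ matrices of rank $i$.

**Theorem C.** *Let $1\le t\le a\le b$. Every $s$-dimensional space $W$ of $a\times b$ matrices satisfies*
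$$N_t(W)\le N_t(L_s)=q^v\sum_{i<t}\rho_i+\rho_t\left(1+\frac{(q^v-1)(q^t-1)}{q^b-1}\right).$$
*Hence the determinantal code has $d_r=\bigl(N_t(L_{ab})-N_t(L_{ab-r})\bigr)/(q-1)$ for $1\le r\le ab$.*

Like the conjecture itself, Theorems A and B express $d_r$ as a maximum over ideals. I do not claim a closed form for that maximum in general. Section 4 gives some explicit consequences.

### The method

Martínez-Bernal, Pitones and Villarreal [MPV] count the zeros of a form $f$ on $X$ as a degree, and bound that degree by replacing $f$ and the vanishing ideal of $X$ with their initial terms. This is the footprint bound.

We also pass to initial terms, but only in the equations of $W$, and we leave $X$ unchanged. In general this can lose rational points, as when a secant of a conic degenerates to a tangent. We therefore use only weights for which the cone over $X$ is fibred in vector spaces. On each such fibre, the footprint bound equals the number of zeros of the initial forms. The bound is thus again the size of a linear section of $X$, and we can repeat the step in new coordinates.

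The repetition produces the shifting operation of Erdős, Ko and Rado [EKR]. Related degenerations of subspaces of exterior powers are used in extremal set theory [SW, BGW]. The new point is that these steps never decrease the number of rational points.

## 2. A fibrewise footprint bound

Let $E=A\oplus B$ be a finite-dimensional $F$-space, with projection $\pi:E\to B$. For a subspace $W\subseteq E$, define
$$\operatorname{in}(W)=(W\cap A)\oplus\pi(W).$$
Then $\dim\operatorname{in}(W)=\dim W$. The equations of $\operatorname{in}(W)$ are the initial forms of the equations of $W$, when coordinates on $A$ have weight $1$ and coordinates on $B$ have weight $0$.

Call the ordered pair $(A,B)$ *admissible* for a subset $Z\subseteq E$ if, for every nonzero $y\in B$, the fibre
$$Z_y=\{x\in A:x+y\in Z\}$$
is empty or a linear subspace of $A$.

**Lemma 1.** *If $(A,B)$ is admissible for $Z$, then $|Z\cap W|\le|Z\cap\operatorname{in}(W)|$ for every subspace $W$.*

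*Proof.* We compare the two sets over each $y\in B$. Over $y=0$, both equal $Z\cap W\cap A$.

Let $y\ne0$, and suppose some $x_0+y$ with $x_0\in A$ lies in $Z\cap W$. Then $y\in\pi(W)$. If $x+y\in Z\cap W$ with $x\in A$, then $x-x_0\in W\cap A$. Also $x-x_0\in Z_y$, because $Z_y$ is a subspace. So $x+y\mapsto(x-x_0)+y$ injects the fibre of $Z\cap W$ into that of $Z\cap\operatorname{in}(W)$. ∎

Let $D\subseteq\Lambda^\ell V$ be the set of decomposable vectors, including $0$. Then
$$|D\cap W|=1+(q-1)\,|G\cap\mathbb P(W)|.$$

**Lemma 2.** *Let $V=H\oplus Fu$ with $u\neq0$. Both of the following pairs are admissible for $D$:*

(a) $A=\Lambda^\ell H$, $\ B=u\wedge\Lambda^{\ell-1}H$;

(b) $A=u\wedge\Lambda^{\ell-1}H$, $\ B=\Lambda^\ell H$.

*Proof.* (a) An $\ell$-space not contained in $H$ has a basis $u+h,h_2,\dots,h_\ell$ with $h,h_2,\dots,h_\ell\in H$. So the decomposable vectors outside $A$ are exactly the vectors $(u+h)\wedge\eta$, where $h\in H$ and $\eta\in\Lambda^{\ell-1}H$ is nonzero and decomposable. The fibre over $u\wedge\eta\neq0$ is therefore the subspace $H\wedge\eta$ if $\eta$ is decomposable, and is empty otherwise.

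(b) Here $\pi$ is induced by the projection $V\to H$. If the fibre over $y\ne0$ is nonempty, then $y=h_1\wedge\dots\wedge h_\ell$ with $h_i\in H$. The decomposable vectors over $y$ are exactly
$$(h_1+c_1u)\wedge\dots\wedge(h_\ell+c_\ell u),\qquad c\in F^\ell.$$
Since $u\wedge u=0$, their $A$-components depend linearly on $c$. ∎

## 3. Proof of Theorem A

We repeatedly replace $W$ by $\operatorname{in}(W)$, using pairs from Lemma 2(a). Each replacement preserves $\dim W$ and, by Lemma 1, does not decrease $|D\cap W|$.

**Step 1: reaching a coordinate subspace.** For $j=1,\dots,m$ in turn, take $u=e_j$ and $H=\operatorname{span}\{e_c:c\ne j\}$. The corresponding projection $\pi_j$ fixes $e_I$ if $j\in I$ and kills it otherwise. These projections commute.

The space $(W\cap\ker\pi_j)\oplus\pi_j(W)$ is stable under $\pi_j$. It is also stable under every $\pi_i$ that stabilizes $W$. So after $m$ steps the subspace is stable under all the $\pi_j$. It is then stable under $\prod_{j\in I}\pi_j$, which is the coordinate projection onto $Fe_I$. Hence it equals $E_{\mathcal F}$ for some $\mathcal F\subseteq\mathcal I$. Since $E_P$ is stable under all the $\pi_j$, we have $\mathcal F\subseteq P$.

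**Step 2: shifting.** For $i<j$, take
$$u=e_i,\qquad H=\operatorname{span}\bigl(\{e_j-e_i\}\cup\{e_c:c\ne i,j\}\bigr).$$
The space $\Lambda^\ell V$ is the direct sum of the following blocks.

- The lines $Fe_I$ with $i,j\notin I$. These lie in $A$.
- The lines $Fe_I$ with $i,j\in I$. These lie in $B$, since $e_i\wedge e_j=e_i\wedge(e_j-e_i)$.
- The planes spanned by $e_i\wedge e_S$ and $e_j\wedge e_S$, where $|S|=\ell-1$ and $i,j\notin S$. Such a plane is the sum of the line $F(e_j-e_i)\wedge e_S\subseteq A$ and the line $Fe_i\wedge e_S\subseteq B$.

Each block is stable under $\pi$, and $E_{\mathcal F}$ is the sum of its intersections with the blocks. So $\operatorname{in}(E_{\mathcal F})$ can be computed block by block. A zero intersection, a whole block and a line $Fe_i\wedge e_S$ are all unchanged. A line $Fe_j\wedge e_S$ meets $A$ in $0$ and projects onto $Fe_i\wedge e_S$.

Thus $\operatorname{in}(E_{\mathcal F})=E_{\sigma_{ij}\mathcal F}$. Here the *shift* $\sigma_{ij}$ replaces $S\cup\{j\}\in\mathcal F$ by $S\cup\{i\}$ whenever $i,j\notin S$ and $S\cup\{i\}\notin\mathcal F$.

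**Step 3: termination.** Since $P$ is an ideal, $\sigma_{ij}\mathcal F\subseteq P$. A shift that changes $\mathcal F$ strictly decreases $\sum_{I\in\mathcal F}\delta(I)$. So finitely many shifts lead to a family $J\subseteq P$ fixed by all shifts.

Every covering relation of $\mathcal I$ replaces an element $j$ by $j-1$, so $J$ is an ideal. For the original $W$ we have $|J|=\dim W$, and by (1),
$$|G\cap\mathbb P(W)|\le|G\cap\mathbb P(E_J)|=g(J).$$
Each $E_J$ with $J\subseteq P$ is itself a subspace of $E_P$, so the formula for $d_r$ follows. ∎

## 4. Explicit consequences

Put $b=m-\ell$. The map $I\mapsto\mu=(b+c-i_c)_{c=1}^{\ell}$ is an order-reversing bijection from $\mathcal I$ to the partitions in an $\ell\times b$ box, ordered by inclusion. It satisfies $|\mu|=\ell b-\delta(I)$. Applying it to complements of ideals, Theorem A becomes
$$d_r(C(\ell,m))=q^{\ell b}\min_{K}\sum_{\mu\in K}q^{-|\mu|},\tag{2}$$
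where $K$ runs over the ideals consisting of $r$ partitions in the box.

Nogin's theorem gives the first $b+1$ weights when $\ell\le b$. The next result reduces the first $\binom{b+2}2$ weights to the case $\ell=2$ treated in [GJPP].

**Corollary 3.** *If $2\le\ell\le b$, $q\ge5$ and $1\le r\le\binom{b+2}2$, then*
$$d_r(C(\ell,\ell+b))=q^{(\ell-2)b}\,d_r(C(2,b+2)).$$

*Proof.* By (2), it suffices to find a minimizing ideal whose partitions have at most two rows. Let $K$ be any minimizing ideal.

If $(1,1,1)\notin K$, we are done. If $(3)\notin K$, transpose every member of $K$.

If $(2,1)\notin K$, then $K$ consists of the single rows up to some length $c$ and the single columns up to some length $h$. Replace $K$ by the rows of lengths $0,\dots,\max(c,h)$ and the partitions $(i,1)$ with $1\le i<\min(c,h)$. This is an ideal with the same multiset of sizes.

Otherwise $K$ contains all partitions of size at most $3$. With $z=1/q$, its sum in (2) is at least $1+z+2z^2+3z^3$. The sum over *all* partitions with at most two rows is
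$$1+z+2z^2+2z^3+\sum_{i\ge4}(\lfloor i/2\rfloor+1)z^i.$$
Since $\lfloor i/2\rfloor+1\le3(i-3)$, the last series is at most $3z^4/(1-z)^2<z^3$. A two-row ideal of size $r$ exists because $r\le\binom{b+2}2$. This contradicts the minimality of $K$. ∎

**Example: $C(3,6)$.** For every $q$ we have $d_r=q^{\varepsilon_1}+\dots+q^{\varepsilon_r}$, where
$$\varepsilon=(9,8,7,6,7,5,6,5,4,3,6,5,4,3,4,2,3,2,1,0).$$

To see this, let $K_s$ consist of the first $s$ partitions in the list $\emptyset,1,2,3$ if $s\le4$. If $5\le s\le10$, use instead the list $\emptyset,1,2,11,21,22,3,31,32,33$.

In the $3\times3$ box, an ideal with at least five members has two of size $2$. One with at least seven members has at least two of size $3$. One with a member of size $5$ has at least two of size $4$. Also, the sizes occurring in an ideal have no gaps. So the sorted sizes of $K_s$ dominate, term by term, those of every ideal with $s$ members.

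Hence $K_s$ minimizes $\sum q^{-|\mu|}$, which gives $d_1,\dots,d_{10}$ by (2). It also maximizes $\sum q^{|\mu|}$. Identifying $I$ with the partition whose parts are $i_c-c$, Theorem A then gives the remaining weights.

## 5. Proof of Theorem B

The affine Grassmann code evaluates linear forms on $D^\circ=\{\omega\in D:p_{I_0}(\omega)=1\}$. So we must maximize $|D^\circ\cap W|$ over subspaces $W$ of dimension $k-r$. One kind of shift needs an additional inequality.

**Lemma 4.** *Let $\theta:T\times T\to M$ be an alternating bilinear map of finite $F$-spaces, and let $\lambda\in T^*$. For subspaces $X,Y\subseteq T$, put*
$$\nu(Y,X)=|\{(y,x)\in Y\times X:\lambda(y)=1,\ \theta(y,x)=0\}|.$$
*Then $\nu(Y,X)\le\nu(X+Y,X\cap Y)$.*

*Proof.* Write $Y'=X+Y$ and $X'=X\cap Y$, so that $|X||Y|=|X'||Y'|$. For $\varphi\in M^*$, put $\psi=\varphi\circ\theta$ and
$$K_\varphi=\{y\in Y:\psi(y,X)=0\},\qquad K'_\varphi=\{y\in Y':\psi(y,X')=0\}.$$
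Then $K_\varphi\subseteq K'_\varphi$.

Fix $z\in Y'$, and consider the pairs $(y,x)\in Y\times X$ with $y+x=z$ and $\psi(y,x)=0$. Since $\psi$ is alternating, $\psi(y,x)=\psi(z,x)$. So the possible $x$, if there are any, form a coset of $\{x'\in X':\psi(z,x')=0\}$. Summing over $z$ shows that $\psi$ has at most as many zeros on $Y\times X$ as on $Y'\times X'$.

The number of zeros on $Y\times X$ is $|X||Y|/q+(1-1/q)|X||K_\varphi|$, and similarly for $Y'\times X'$. Therefore
$$|X||K_\varphi|\le|X'||K'_\varphi|.\tag{3}$$

Orthogonality of additive characters gives
$$\nu(Y,X)=\frac1{|M|}\sum_{\varphi\in M^*}|X|\cdot|\{y\in K_\varphi:\lambda(y)=1\}|,$$
and likewise for $\nu(Y',X')$. The summand is $|X||K_\varphi|/q$ if $\lambda$ is nonzero on $K_\varphi$, and is $0$ otherwise. In the first case $\lambda$ is also nonzero on $K'_\varphi$. So (3) compares the two sums term by term. ∎

We now follow the steps of Section 3. A pair $(A,B)$ admissible for $D$ is also admissible for $D^\circ$ if $p_{I_0}$ vanishes on $A$. Indeed, each fibre of $D^\circ$ is then empty or a fibre of $D$.

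**Reaching a coordinate subspace.** In Step 1, use Lemma 2(a) for $j\le\ell$ and Lemma 2(b) for $j>\ell$. In both cases $p_{I_0}$ vanishes on $A$. The same argument with commuting projections leads to a coordinate subspace $E_{\mathcal F}$.

**Shifts with $i<j\le\ell$.** For the pair of Step 2, $p_{I_0}$ vanishes on $A$. So Lemma 1 applies.

**Shifts with $\ell<i<j$.** Use Lemma 2(b) with $u=e_j-e_i$ and $H=\operatorname{span}\{e_c:c\ne j\}$. The planes of Step 2 split exactly as before, while the two kinds of lines exchange roles. So again $\operatorname{in}(E_{\mathcal F})=E_{\sigma_{ij}\mathcal F}$, and $p_{I_0}$ vanishes on $A$.

**Shifts with $i\le\ell<j$.** Let $V'=\operatorname{span}\{e_c:c\ne i,j\}$, and write
$$\omega=\omega_0+e_i\wedge\alpha+e_j\wedge\beta+e_i\wedge e_j\wedge\gamma$$
with $\omega_0,\alpha,\beta,\gamma$ in the exterior algebra of $V'$. Membership in $E_{\mathcal F}$ means
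$$\omega_0\in W_0,\quad\alpha\in W_1,\quad\beta\in W_2,\quad\gamma\in W_3$$
for certain coordinate subspaces $W_0,\dots,W_3$. The shift replaces $(W_1,W_2)$ by $(W_1+W_2,\,W_1\cap W_2)$. Also $p_{I_0}(\omega)=p'(\alpha)$ for a linear form $p'$. We compare the points of $D^\circ$ before and after the shift, for each fixed $\gamma\in W_3$.

Suppose $\gamma=0$ and $\omega\in D^\circ\cap E_{\mathcal F}$. The $\ell$-space of $\omega$ projects to $\operatorname{span}(e_i,e_j)$ with rank one, so $\beta$ is a multiple of $\alpha\ne0$. Hence $\beta\in W_1\cap W_2$, and $\omega$ also lies in the shifted space.

Suppose $\gamma\ne0$. There are no points unless $\gamma$ is decomposable. In that case let $T$ be the quotient of $V'$ by the $(\ell-2)$-space of $\gamma$. The decomposable vectors with this $\gamma$ are parametrized bijectively by $(y,x)\in T\times T$ through
$$\omega=(e_i-x)\wedge(e_j+y)\wedge\gamma.$$
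Then $\alpha=y\wedge\gamma$, $\beta=x\wedge\gamma$ and $\omega_0=y\wedge x\wedge\gamma$. Put
$$Y=\{y:y\wedge\gamma\in W_1\},\qquad X=\{x:x\wedge\gamma\in W_2\},$$
$$\lambda(y)=p'(y\wedge\gamma),\qquad\theta(y,x)=y\wedge x\wedge\gamma\bmod W_0.$$
There are $\nu(Y,X)$ points before the shift and at least $\nu(X+Y,X\cap Y)$ after it. By Lemma 4, the count does not decrease.

**The final count.** As in Step 3, the maximum of $|D^\circ\cap W|$ is attained at $E_J$ for some ideal $J$. By (1), it remains to count the points of $C_I$ with $p_{I_0}\ne0$.

In the echelon matrix, $p_{I_0}$ is, up to sign, the minor on the columns $I_0\setminus I$ and the rows with pivots in $I\setminus I_0$. All entries of this square submatrix are free parameters of the cell. So the count is $q^{\delta(I)}\prod_{i=1}^{|I\setminus I_0|}(1-q^{-i})$. ∎

## 6. Proof of Theorem C

For matrix spaces of equal dimension, write $W\preceq W'$ if $N_t(W)\le N_t(W')$ for all $t\ge0$. We identify a set of matrix positions with the space of matrices supported on it.

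**Reduction to Ferrers diagrams.** Regard matrices as elements of $F^a\otimes F^b$. For $F^a=H\oplus Fu$, take $A=u\otimes F^b$ and $B=H\otimes F^b$.

This pair is admissible for the set of matrices of rank at most $t$. Indeed, the fibre over $y$ is all of $A$, a copy of the row space of $y$, or empty, according as $\operatorname{rank}y$ is less than, equal to, or greater than $t$. So $W\preceq\operatorname{in}(W)$ by Lemma 1. The same holds with rows and columns exchanged.

Taking the coordinate splittings for all rows and all columns gives a coordinate subspace, as in Step 1. Next, for $i<j$, take $u=e_j-e_i$ and $H=\operatorname{span}\{e_c:c\ne j\}$. As in Step 2, this moves each position of row $j$ up to row $i$ whenever that place is vacant. Repeating such moves for rows and columns gives a Ferrers diagram $\Phi$ with $s$ cells in the $a\times b$ box and $W\preceq\Phi$.

**Adding a free row preserves $\preceq$.** Let $U$ be a space of matrices with $c$ columns, and let $\widetilde U$ be obtained by adjoining an arbitrary row of length $c$. For $1\le t\le c$,
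$$N_t(\widetilde U)=(q^c-q^t)N_{t-1}(U)+q^tN_t(U).$$
Both coefficients are nonnegative. For $t=0$ only the zero matrix is counted, and for $t>c$ every matrix is counted. So $U\preceq U'$ implies $\widetilde U\preceq\widetilde{U'}$. The same holds for adding a free column.

**Induction.** We prove $W\preceq L_s$ by induction on $s$, for all $a\le b$ at once. The case $s=0$ is trivial.

Among the Ferrers diagrams $\Phi$ in the box with $W\preceq\Phi$, choose one whose first row has the greatest length $c$. Let $h$ be its height. Then $h\le c$, since otherwise its transpose would fit in the box and have a longer first row. If $h=1$, then $\Phi=L_s$. So assume $h\ge2$.

Delete the first row, apply the induction hypothesis in the $(h-1)\times c$ box, and restore the row. We may thus assume that all rows of $\Phi$, except possibly the last, have length $c$. Its height, again called $h$, satisfies $2\le h\le c$.

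If $c=b$, then $\Phi=L_s$. If $c<b$ and $s=c+1$, then $L_s$ is a single row. All its elements have rank at most $1$, so $W\preceq L_s$.

In the remaining case, $c<b$ and the second row of $\Phi$ has at least two cells. Delete the first column. At least $c$ cells remain, and they lie in an $h\times(b-1)$ box with $h\le b-1$. Apply the induction hypothesis in that box and restore the column. This gives a Ferrers diagram $\Phi'$ with $W\preceq\Phi'$, whose first row has length
$$1+\min(b-1,\,s-h)\ge c+1.$$
This contradicts the choice of $c$. Hence $W\preceq L_s$.

**The formula.** If the first $n$ rows of an element of $L_s$ have rank less than $t$, the next row can be chosen in $q^v$ ways. If they have rank $t$, the next row must lie in their span. The zero vector always does. By symmetry under $GL_b(F)$, each nonzero vector does for a proportion $(q^t-1)/(q^b-1)$ of the $\rho_t$ matrices. Adding these counts gives the stated value of $N_t(L_s)$. ∎
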